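\documentclass[10pt]{article}
\usepackage[letterpaper,margin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\HP}{\textnormal{\textsc{HangingPosts}}}
\newcommand{\Shelves}{\textnormal{\textsc{Shelves}}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\eps}{\varepsilon}

\title{A Tight Logarithmic Lower Bound for Online Rectangle Packing\\ with the Tetris Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
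\maketitle
\vspace{-3em}

\begin{abstract}
Rectangles arrive one at a time above a strip of unit width, and each must be translated to its final position without colliding with earlier ones. For rectangles of width at least $\eps$, Azar and Epstein [J.~Algorithms, 1997] gave an $O(\log(1/\eps))$-competitive algorithm and a lower bound of $\Omega(\sqrt{\log(1/\eps)})$. We close this gap by showing that the optimal competitive ratio is
\[
\Theta(\log(1/\eps)),
\]
for deterministic and for randomized algorithms. The lower bound comes from \HP, a recursive adversary that makes the online algorithm climb past each of a series of thin rectangles, while the offline packing passes underneath them. For rectangles of aspect ratio at most $\kappa$, we prove that the optimal deterministic ratio is $\Theta(\log\kappa)$, and that it rises to $\Theta(\kappa)$ when both packings must also obey gravity. For $n$ unrestricted rectangles we prove a deterministic lower bound of $\Omega(n/\log^2n)$, so simply stacking the rectangles is nearly optimal.
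\end{abstract}

\section{Introduction}

When a container is loaded through one opening, an item can only be put where it can be brought. The \emph{Tetris constraint} models this for strip packing. Each arriving rectangle starts above the current packing and must travel to its place through free space. An online algorithm chooses that place before it sees the next rectangle, and tries to keep the packing low.

Azar and Epstein~\cite{AE} began the competitive analysis of this problem. If rectangles may be rotated, they obtain ratio $4$. If only translations are allowed, they show that no constant ratio is possible. In terms of the minimum width $\eps$, they prove an upper bound of $O(\log(1/\eps))$ and a lower bound of $\Omega(\sqrt{\log(1/\eps)})$. We know of no improvement to either bound since their work. Our main result is that every online algorithm $\mathcal A$, deterministic or randomized, has asymptotic competitive ratio
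\[
\CR(\mathcal A)=\Omega(\log(1/\eps)).
\]
Their upper bound is therefore optimal up to a constant factor.

Throughout, the offline optimum knows the input but must insert it in the given order and under the same rules. A logarithmic ratio is only possible against this benchmark. If rectangles of size $\eps\times1$ alternate with very flat rectangles of full width, then even a player who knows the future loses a factor of about $1/\eps$ against a packing that may reorder them.

\paragraph{Our approach.}
The input consists of thin rectangles and of very flat \emph{lids}, which cover the strip except for a small gap. The adversary first presents a tall thin rectangle, called a \emph{post}. It then runs a smaller copy of itself until the online lids have risen to the foot of the post. At that moment it presents a \emph{sweep}, an alternating sequence of lids and short rectangles. Beside the post, the short rectangles do not fit through the gaps, so the online algorithm has to climb the whole post. The offline packing has hung the post slightly higher and absorbs the sweep beneath it at almost no cost. Afterwards it fills the space beside the post with further copies of the construction. Thus the online algorithm pays for the post, and the offline packing does not.

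The online algorithm may hang the post high as well, but then a single lid makes it pay for the empty space below. Either way, each level of recursion adds a constant to the ratio, while the gaps grow only by a factor of $3$. For randomized algorithms the adversary cannot see the post. It then guesses which case applies and repeats the sweep often.

The deterministic construction uses only side lengths in $[\eps,1-\eps]$, so it also applies to rectangles of aspect ratio at most $\kappa$. With a matching analysis of a shelf algorithm, it gives the optimal ratio $\Theta(\log\kappa)$. Rasmussen~\cite{Ras} recently studied such rectangles under the additional \emph{gravity constraint}, which requires support from below. He proved a ratio of $\Theta(\kappa)$ against an optimum that may reorder the input. His lower bound is an alternating sequence like the one above, so it does not depend on the algorithm being online. We show that $\Theta(\kappa)$ remains the answer when the optimum obeys the same rules as the algorithm. Gravity therefore makes the lack of information exponentially more costly. Finally, a separate construction gives a lower bound of $\Omega(n/\log^2 n)$ for $n$ rectangles of unrestricted width.

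\paragraph{Related work.}
Without the Tetris constraint, shelf algorithms have constant competitive ratio~\cite{BS,CW}. Azar and Epstein~\cite{AE} adapt shelves to the Tetris model by keeping a corridor free along one wall. The algorithm in Section~\ref{sec:upper} uses their idea, and its bound in terms of $\eps$ is their result. Coffman, Downey, and Winkler~\cite{CDW} study the model for random rectangles. Fekete, Kamphans, and Schweer~\cite{FKS} consider squares with gravity and obtain ratio $34/13$, which Rasmussen~\cite{Ras} lowers to $2.37332$. For nonrotatable rectangles with gravity, Fekete et al.\ report a lower bound of $\Omega(1/\eps)$ due to Azar and Epstein. Proposition~\ref{prop:gravity} is the counterpart of that bound for the aspect ratio.

Without a reachability constraint, unbounded ratios arise in translational strip packing of more complicated shapes. Convex polygons admit no constant ratio~\cite{AABK} but do admit $O(\log^2n)$~\cite{AABKKT}, and L-shapes force $\Omega(n/\log n)$~\cite{GHK}. Under the Tetris constraint, a nearly linear bound thus holds already for rectangles.

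\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:adversary} describes \HP{} and the offline packing of its building blocks. Section~\ref{sec:analysis} proves the deterministic and randomized lower bounds and the matching upper bound. Section~\ref{sec:aspect} treats bounded aspect ratio, and Section~\ref{sec:n} treats unrestricted widths.

\section{Preliminaries}\label{sec:prelim}

The strip is $S=[0,1]\times[0,\infty)$. An input $\sigma$ is a finite sequence of axis-parallel rectangles. A rectangle $R$ has width $u(R)\in(0,1]$ and height $v(R)>0$, and its aspect ratio is the longer side divided by the shorter. Once $R$ is placed, $\bt(R)$ and $\tp(R)$ denote the heights of its lower and upper sides. It \emph{crosses} the height $y$ if $\bt(R)<y<\tp(R)$, and it \emph{lies above} $Q$ if $\bt(R)\ge\tp(Q)$. Logarithms are to base $2$.

Under the \emph{Tetris constraint}, each rectangle starts above all earlier ones and is translated continuously inside $S$ to its final position. Its interior may never meet the interior of an earlier rectangle. A path is \emph{monotone} if it never moves upward. The \emph{gravity constraint} further requires a monotone path that ends with the rectangle resting, along a segment of positive length, on the strip bottom or on an earlier rectangle. Gravity is imposed only in Proposition~\ref{prop:gravity}. Elsewhere, as in~\cite{AE}, a rectangle may stay where it is put without support.

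Let $\OPT(\sigma)$ be the infimum of the heights obtainable by inserting $\sigma$ in order under the Tetris constraint. It is at least the total area and at least the height of every rectangle. The asymptotic competitive ratio $\CR(\mathcal A)$ on a class of inputs is the infimum of all $\rho$ for which the height $\mathcal A(\sigma)$ of the online packing is at most $\rho\OPT(\sigma)+\beta$ throughout the class, for some constant $\beta$. For a randomized algorithm, $\sigma$ is fixed in advance and $\mathcal A(\sigma)$ is the expected height.

Our lower bounds allow the online algorithm arbitrary paths, while every packing that we construct uses monotone paths. The results therefore hold whether or not upward moves are permitted. The Tetris constraint enters the lower bounds only through the following fact.

\begin{lemma}\label{lem:block}
If the rectangles that arrive before $R$ and cross the height $y$ have total width greater than $1-u(R)$, then $\bt(R)\ge y$. In particular, $R$ lies above every earlier rectangle $Q$ with $u(Q)+u(R)>1$.
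\end{lemma}

\begin{proof}
Some earlier rectangle crosses $y$, so the lower side of $R$ starts above $y$. At no moment can $R$ cross $y$, since the total width at that height would exceed $1$. Its lower side moves continuously and avoids the interval $(y-v(R),y)$, so it stays at or above $y$. For the second claim, let $y$ increase to $\tp(Q)$.
\end{proof}

A \emph{lid} is a rectangle $L$ of width greater than $1/2$, and its \emph{gap} is $1-u(L)$. By Lemma~\ref{lem:block}, every lid lies above all earlier lids. The \emph{floor} is the top of the most recent lid in the online packing, or $0$ if there is none. The \emph{advance} of a consecutive block of the input is the increase of the floor during that block. Advances are nonnegative and add over consecutive blocks, and their sum is at most the online height.

\section{The \HP{} Adversary}\label{sec:adversary}

Fix an integer $N\ge1$ and a number $\eta>0$. Let $L(x)$ denote a lid of gap $x$ and height $\eta$. Call $x$ \emph{admissible} if $0<x\le1/(12N)$.

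\paragraph{Posts and sweeps.}
For admissible $x$ and $\theta>0$, the \emph{post} $P(x,\theta)$ has width $2x$ and height $\theta$. The corresponding \emph{sweep} is the sequence
\[
\Phi(x,\theta)=\bigl(L(5x),V_1,\;L(5x),V_2,\;\ldots,\;L(5x),V_N,\;L(3x)\bigr),
\]
where each \emph{probe} $V_i$ has width $4x$ and height $\theta/N$. Since $5x<1/2$, the rectangles $L(5x)$ and $L(3x)$ are indeed lids, and posts and probes are not. Figure~\ref{fig:sweep} shows the two ways in which a sweep will be packed.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1cm,y=0.85cm,font=\footnotesize]
\begin{scope}
  \draw[thick] (0,4.3)--(0,0) (6,0)--(6,4.3);
  \filldraw[fill=blue!18] (0,0) rectangle (0.6,2.4);
  \node at (0.3,1.2) {$P$};
  \foreach \i/\y in {1/0,2/0.72,3/1.44} {
    \filldraw[fill=gray!45] (1.5,\y) rectangle (6,\y+0.12);
    \filldraw[fill=orange!25] (4.8,\y+0.12) rectangle (6,\y+0.72);
    \node at (5.4,\y+0.42) {$V_{\i}$};
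  }
  \node at (3,-0.5) {(a) online: lids beside the post};
\end{scope}
\begin{scope}[xshift=7.5cm]
  \fill[gray!15] (0,0) rectangle (0.3,4.3);
  \draw[thick] (0,4.3)--(0,0) (6,0)--(6,4.3);
  \filldraw[fill=blue!18] (0.3,1.8) rectangle (0.9,4.2);
  \node at (0.6,3) {$P$};
  \foreach \y in {0.6,0.72,0.84}
    \filldraw[fill=gray!45] (1.5,\y) rectangle (6,\y+0.12);
  \foreach \i/\x in {1/4.8,2/3.6,3/2.4} {
    \filldraw[fill=orange!25] (\x,0) rectangle (\x+1.2,0.6);
    \node at (\x+0.6,0.3) {$V_{\i}$};
  }
  \draw[->,dashed] (5.4,4.2)--(5.4,1.26)--(0.9,1.26)--(0.9,0.3)--(2.3,0.3);
  \node at (3,-0.5) {(b) offline: lids below the post};
\end{scope}
\end{tikzpicture}
\caption{The first three probes of a sweep. In (a), the post narrows every gap. In (b), the probes pass under the post and share one row. The shaded margin is reserved for posts of enclosing recursive calls.}
\label{fig:sweep}
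\end{figure}

\begin{lemma}\label{lem:sweep}
Suppose that a post $P=P(x,\theta)$ has been placed, and that the floor is at least $\bt(P)$ when a sweep $\Phi(x,\theta)$ begins. Then the floor is at least $\tp(P)$ when the sweep ends.
\end{lemma}

\begin{proof}
Suppose not. Then all lids of the sweep lie between the heights $\bt(P)$ and $\tp(P)$. Every height crossed by the lid just before $V_i$ is also crossed by $P$, and the two have total width $1-3x$. By Lemma~\ref{lem:block}, $V_i$ lies above this lid. The final lid $L(3x)$ lies above every probe, so the probes also lie between $\bt(P)$ and $\tp(P)$.

Hence every height crossed by $V_i$ is crossed by $P$. The two have total width $6x$, so the next lid lies above $V_i$. It follows that $V_{i+1}$ lies above $V_i$ for all $i<N$. The final lid therefore has its bottom at height at least $\bt(P)+N\cdot\theta/N=\tp(P)$, a contradiction.
\end{proof}

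\paragraph{Recursion rule.}
Fix a depth $d\ge1$ and put
\[
f(T):=\frac T3\,(d+\log T)\qquad(T>0).
\]
This function is convex. It is negative on $(0,2^{-d})$, vanishes at $2^{-d}$, and increases from there on. A call $\HP(x,T)$ is designed to cost the offline packing about $T$ and to force an advance of $f(T)$.

\begin{algorithm}[H]
\caption{$\HP(x,T)$}
\begin{algorithmic}[1]
\If{$T\le2^{-d}$}
  \State \Return
\EndIf
\State Present $L(x)$, and let $F$ be the resulting floor
\State Present $P=P(x,T/2)$, and let $a\gets\bt(P)-F$
\If{$a\ge f(T/2)$} \Comment{high post}
  \State Present $L(x)$
  \State $\HP(3x,T/2)$
\Else \Comment{low post}
  \State Let $T_1\in[2^{-d},T/2)$ satisfy $f(T_1)=a$
  \State $\HP(3x,T_1)$
  \State Present $\Phi(x,T/2)$
  \State $\HP(3x,T/2)$
  \State $\HP(3x,T/2-T_1)$
\EndIf
\end{algorithmic}
\end{algorithm}

The post lies above the lid that precedes it, so $a\ge0$. For a low post we thus have $0\le a<f(T/2)$, and $T_1$ exists. Every recursive call at least halves $T$, so the recursion terminates. The initial $x$ will be small enough that every call which presents a rectangle has admissible $x$.

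\paragraph{Offline feasibility.}
We say that a sequence has \emph{cost at most $H$ at margin $x$} if it can be inserted in order into $[x,1]\times[0,\infty)$, along monotone paths within this substrip, with height at most
\[
H+\eta\cdot(\text{number of lids in the sequence}).
\]
Such a bound remains valid at every smaller margin. Costs at a common margin add under concatenation, because the packings can be stacked. At margin $x$, the lid $L(x)$ has cost $0$ and the post $P(x,\theta)$ has cost $\theta$. The next lemma shows that a post is free if enough input follows it.

\begin{lemma}\label{lem:offline}
Let $x$ be admissible and $r\ge0$. Suppose that $\sigma_1,\ldots,\sigma_r,\sigma'$ have costs at most $H_1,\ldots,H_r,H'$ at margin $3x$, where $H'\ge\theta$. Then
\[
\bigl(P(x,\theta),\;\sigma_1,\Phi(x,\theta),\;\ldots,\;\sigma_r,\Phi(x,\theta),\;\sigma'\bigr)
\]
has cost at most $H_1+\cdots+H_r+H'+2r\theta/N$ at margin $x$.
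\end{lemma}

\begin{proof}
Put $t=\theta/N$. Reserve one horizontal layer for each of the $2r+1$ blocks after the post, from the bottom up in order of arrival. The layer of $\sigma_i$ has height $H_i$ plus the total height of the lids in $\sigma_i$, and likewise for $\sigma'$. The layer of a sweep has height $2t+(N+1)\eta$. These heights sum to the permitted total.

Let $z$ be the bottom of the last layer. Lower the post into $[x,3x]\times[z,z+\theta]$, which lies in that layer because $H'\ge\theta$. Each of $\sigma_1,\ldots,\sigma_r,\sigma'$ is inserted into its layer within the horizontal range $[3x,1]$, where the post is no obstacle.

Consider a sweep whose layer starts at height $h$. Lower its lids along the right wall and stack them from height $h+t$ upward. They stay within $[3x,1]$. Lower the probe $V_i$ along the right wall onto the current top lid. Its top is now at height $h+2t+i\eta\le z$, so it can slide left under the post until it occupies $[x,5x]$. This is exactly the gap of the lids placed so far in the layer. Lower the probe to height $h$, and slide it right until it meets the wall or $V_{i-1}$. The probes have total width $4Nx\le1/3<1-5x$, so they never obstruct the gap.
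\end{proof}

\section{Analysis for Widths at Least \texorpdfstring{$\eps$}{epsilon}}\label{sec:analysis}

\subsection{The advance invariant and the global bound}

\begin{lemma}\label{lem:advance}
Whatever has been placed before, the block presented by $\HP(x,T)$ has advance at least $f(T)$.
\end{lemma}

\begin{proof}
We use induction over the recursion. If $T\le2^{-d}$, then $f(T)\le0$. Otherwise we use the identities
\[
2f(T/2)=f(T)-\frac T3,\qquad f(T/2)+2f(T/4)=f(T)-\frac T2 .
\]

\emph{High post.} The second lid $L(x)$ lies above $P$ and raises the floor to at least $F+a+T/2$. The recursive call adds at least $f(T/2)$. Hence the advance is at least $2f(T/2)+T/2\ge f(T)$.

\emph{Low post.} After the first recursive call, the floor is at least $F+f(T_1)=\bt(P)$. By Lemma~\ref{lem:sweep}, the sweep raises it to at least $F+f(T_1)+T/2$. Adding the other two calls and using convexity, the advance is at least
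\[
f(T_1)+f(T/2-T_1)+f(T/2)+\frac T2\;\ge\;2f(T/4)+f(T/2)+\frac T2=f(T).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:det}
Let $d\ge1$ be an integer and $\eps_d=1/(4d\,3^d)$. Every deterministic online algorithm has asymptotic competitive ratio at least $d/9$ on rectangles whose widths and heights lie in $[\eps_d,1-\eps_d]$.
\end{theorem}

\begin{proof}
Take $N=d$ and $\eta=\eps_d$, and run $\HP(\eps_d,1)$. A call at recursion depth $j$ has $x=3^j\eps_d$ and $T\le2^{-j}$. It presents rectangles only if $j\le d-1$, and then $x\le1/(12d)$ is admissible. Posts and probes have heights between $2^{-d-1}/d\ge\eps_d$ and $1/2$, and all widths lie in $[2\eps_d,1-\eps_d]$. Thus all sides are in the stated range.

We claim that a call at depth $j$ has cost at most $(2-j/d)T$ at margin $x$. This is clear for an empty call. For a nonempty call, put $c=2-(j+1)/d\ge1$ and use induction. With a high post, concatenation gives cost at most $T/2+cT/2\le cT$. With a low post, apply Lemma~\ref{lem:offline} with $r=1$, where $\sigma_1$ is the first recursive call and $\sigma'$ consists of the other two. We may take $H_1=cT_1$ and $H'=c(T-T_1)\ge T/2$. The cost is at most $cT+T/d=(2-j/d)T$, as claimed.

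There are fewer than $3^d$ nonempty calls, and each presents at most $d+2\le4d$ lids of its own. The lids therefore have total height at most $1$, and the whole sequence has an offline packing of height at most $3$. By Lemma~\ref{lem:advance}, its advance is at least $f(1)=d/3$.

Running the adversary $k$ times in succession gives an input with $\mathcal A(\sigma)\ge kd/3$ and $\OPT(\sigma)\le3k$. Letting $k\to\infty$ proves the theorem.
\end{proof}

\subsection{Randomized algorithms}

\HP{} uses the position of the post both to choose a case and to time the sweep. We now replace the choice by a coin flip, and the timing by many sweeps. As in Yao's principle~\cite{Yao}, we construct one input distribution that is hard for every algorithm.

\begin{theorem}\label{thm:rand}
Let $d$ be a sufficiently large integer and $\eps'_d=1/(4d^3\,3^d)$. Every randomized online algorithm has asymptotic competitive ratio at least $d/72$ on rectangles with widths in $[\eps'_d,1-\eps'_d]$ and heights at most $1$.
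\end{theorem}

\begin{proof}
Put $M=d^2$ and $N=d^3$, and let $x_\ell=3^{d-\ell}\eps'_d$. Then $x_\ell$ is admissible for $1\le\ell\le d$.

\emph{The distribution.} A \emph{batch} of level $\ell$ and budget $T$ consists of $M$ consecutive \emph{rounds} of level $\ell$ and budget $T/M$. A round of level $0$ is empty. A round of level $\ell\ge1$ and budget $T$ presents $L(x_\ell)$, then the post $P=P(x_\ell,T/2)$, and then two batches of level $\ell-1$ and budget $T/2$. An independent fair coin determines one addition to the round:
\begin{itemize}
\item on heads, the lid $L(x_\ell)$ is inserted between the two batches;
\item on tails, the sweep $\Phi(x_\ell,T/2)$ is inserted after each of the $M$ rounds of the first batch.
\end{itemize}
Let $\sigma$ be a batch of level $d$ and budget $1$. Its number of lids is bounded in terms of $d$, so we may choose $\eta$ such that their total height is always at most $1$.

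\emph{Offline height.} By induction, a round or batch of level $\ell$ and budget $T$ has cost at most $(1+\ell/d)T$ at margin $x_\ell$. On heads, apply Lemma~\ref{lem:offline} with $r=0$ to the post and the first batch, and concatenate the rest. On tails, apply it with $r=M$ and with the second batch as $\sigma'$. The sweeps then add $MT/N=T/d$. Hence $\sigma$ always has an offline packing of height at most $3$.

\emph{Successful rounds.} In a round of level $\ell\ge1$ and budget $T$, let $F$ be the floor after the first lid and put $a=\bt(P)-F\ge0$. Call the round \emph{high} if $a\ge(\ell-1)T/24$, and \emph{low} otherwise. It is \emph{successful} if it is high and its coin shows heads, or if it is low and its coin shows tails.

Whether a round is high depends only on the random bits of the algorithm and on the coins of rounds that start earlier. The success indicators are therefore independent fair bits. By Hoeffding's inequality~\cite{Hoe}, the probability that a given batch of positive level has fewer than $M/3$ successful rounds is at most $e^{-2M/36}$. There are at most $(2M)^d$ such batches, and $(2d^2)^de^{-d^2/18}\le1/2$ for large $d$. So with probability at least $1/2$, each of them has at least $M/3$ successful rounds. Assume this event.

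\emph{Online height.} Give a round of level $0$ the \emph{value} $0$. Give a round of level $\ell\ge1$ and budget $T$ the value $(\ell-1)T/12$, plus $T/4$ if it is successful. The values in a batch of level $\ell$ and budget $T$ then sum to at least $\ell T/12$. We show by induction on the level that the advance of each round is at least its value.

Consider a round of level $\ell\ge1$ and budget $T$. Call the $2M$ rounds of its two batches its subrounds. In each batch their values sum to at least $(\ell-1)T/24$, which settles the unsuccessful case. If the round is high and shows heads, the lid between the batches lies above $P$. The advance is then at least
\[
a+\frac T2+\frac{(\ell-1)T}{24}\ge\frac{(\ell-1)T}{12}+\frac T2 .
\]

Suppose that the round is low and shows tails. The subrounds of the first batch have total advance greater than $a$, so one of them ends with the floor at least $\bt(P)$. Let $B$ be the first such subround. The subrounds before $B$ have total advance at most $a$. By Lemma~\ref{lem:sweep}, the floor is at least $F+a+T/2$ after the sweep that follows $B$, and the remaining subrounds come later. So the advance of the round is at least $T/2$ plus the values of all subrounds other than $B$. The value of $B$ is at most $(d/12+1/4)\,T/(2M)\le T/4$. The advance is therefore at least $(\ell-1)T/12+T/4$, which completes the induction.

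Thus $\sigma$ has advance at least $d/12$ with probability at least $1/2$, whatever was placed before it. A concatenation of $k$ independent copies has expected online height at least $kd/24$, and its optimum is always at most $3k$. Some fixed outcome of the coins satisfies both bounds, with the expectation taken over the algorithm alone. Let $k\to\infty$.
\end{proof}

\subsection{The matching upper bound}\label{sec:upper}

The $O(\log(1/\eps))$ upper bound is due to Azar and Epstein~\cite{AE}. We prove it in a form that will also cover bounded aspect ratio.

\paragraph{The algorithm \Shelves.}
The packing is a stack of horizontal layers. A rectangle of width greater than $1/4$ is \emph{wide}. It receives a new top layer of its own height and is placed against the right wall. Any other rectangle $P$ has \emph{type} $j\in\mathbb Z$ if $2^{j-1}<v(P)\le2^j$. A \emph{shelf} of type $j$ is a layer of height $2^j$ that is filled from right to left. It is \emph{full} once its contents have total width at least $1/2$. It is \emph{reachable} for $P$ if every wide rectangle above it has width at most $1-u(P)$. The algorithm puts $P$ on the lowest reachable shelf of its type that is not full. If there is none, it opens a new shelf on top.

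The contents of a shelf never exceed width $3/4$. Hence $P$ can descend along the left wall to any reachable shelf and slide right.

\paragraph{Leaders.}
At least a quarter of the area of each wide layer and each full shelf is covered, so these layers have total height at most $4\OPT(\sigma)$. If a shelf never becomes full, call its first rectangle a \emph{leader}. Then
\begin{equation}\label{eq:leaders}
\Shelves(\sigma)\le4\OPT(\sigma)+2\sum_{P\text{ leader}}v(P).
\end{equation}
We use two facts.
\begin{itemize}
\item[(A)] If $Q$ and $P$ are leaders of the same type and $Q$ arrives first, then a lid of gap less than $u(P)$ arrives between them. Otherwise the shelf of $Q$ would have been reachable for $P$.
\item[(B)] Rectangles of distinct types and of heights at most $s$ have total height at most $3s$. Indeed, if the tallest has type $j$, the others contribute at most $2^j<2s$.
\end{itemize}

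\begin{lemma}\label{lem:class}
For every $w\le1/4$, the leaders with width in $(w/2,w]$ have total height at most $6\OPT(\sigma)$. Consequently, for $0<\delta\le1$, the leaders of width at least $\delta$ have total height at most $6\log(1/\delta)\OPT(\sigma)$.
\end{lemma}

\begin{proof}
Fix any packing of $\sigma$ that obeys the Tetris constraint, and let $H$ be its height. All positions refer to this packing. Call a lid \emph{tight} if its gap is less than $w$, and call the height of its midline a \emph{cut}. Any two of the leaders in question have total width greater than $w$. We divide them into three groups.

The first group contains the leaders that cross a cut. Each cut is crossed by at most one of them. A member that crosses a height $y$ also crosses the nearest cut at or above $y$, or the nearest cut below $y$. So every height is crossed by at most two members, and the group has total height at most $2H$.

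The second group contains each other leader $P$ for which some tight lid arriving after $P$ has its cut at or below $\bt(P)$. Suppose that two members cross a common height $y$, and let $P$ be the later one. By Lemma~\ref{lem:block}, every tight lid after $P$ has its bottom at height at least $y>\bt(P)$, a contradiction. So this group has total height at most $H$.

Each remaining leader lies within one of the intervals into which the cuts divide $[0,H]$, and below the cuts of all later tight lids. Let $Q$ and $P$ be two of them with the same type, where $Q$ arrives first. The lid given by (A) is tight, $Q$ lies below its cut, and $P$ lies above it. Thus the members within one interval have distinct types. By (B), the third group has total height at most $3H$.

For the second claim, take $w=2^{-i}$ for all integers $i$ with $2\le i\le\log(1/\delta)$.
\end{proof}

\begin{corollary}\label{cor:main}
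For rectangles of width at least $\eps$, the optimal asymptotic competitive ratio under the Tetris constraint is $\Theta(\log(1/\eps))$ as $\eps\to0$, for both deterministic and randomized algorithms. The same holds for rectangles of width at most $1-\eps$.
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:rand} with the largest $d$ such that $\eps'_d\ge\eps$. For the upper bound, consider the leaders of width less than $\eps$. In the first setting there are none. In the second, they have distinct types by (A), and total height at most $3\OPT(\sigma)$ by (B). Now~\eqref{eq:leaders} and Lemma~\ref{lem:class} give
\[
\Shelves(\sigma)\le\bigl(10+12\log(1/\eps)\bigr)\OPT(\sigma).\qedhere
\]
\end{proof}

The order of growth is now determined. We have not tried to optimize the leading constant, whose value remains open.

\section{Rectangles of Bounded Aspect Ratio}\label{sec:aspect}

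\paragraph{Without gravity.}
A bound on the aspect ratio permits arbitrarily small widths and gaps. However, very thin rectangles are then short, and the lids are thick enough to pay for their shelves.

\begin{theorem}\label{thm:aspect}
For rectangles of aspect ratio at most $\kappa\ge2$, the optimal deterministic asymptotic competitive ratio under the Tetris constraint is $\Theta(\log\kappa)$.
\end{theorem}

\begin{proof}
The rectangles in Theorem~\ref{thm:det} have aspect ratio at most $4d\,3^d$, which gives the lower bound.

For the upper bound, the leaders of width at least $\kappa^{-2}$ have total height at most $12\log\kappa\cdot\OPT(\sigma)$ by Lemma~\ref{lem:class}. Each other leader has height less than $1/\kappa$. Divide these leaders into groups by splitting the input at every lid. By (A), the types within a group are distinct. By (B), each group has total height at most $3/\kappa$, and also at most $3\OPT(\sigma)$. Lids have height greater than $1/(2\kappa)$ and lie above one another, so there are at most $2\kappa\OPT(\sigma)$ of them. The groups that are followed by a lid therefore contribute at most $6\OPT(\sigma)$, and the last group at most $3\OPT(\sigma)$. By~\eqref{eq:leaders},
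\[
\Shelves(\sigma)\le(22+24\log\kappa)\OPT(\sigma).\qedhere
\]
\end{proof}

\paragraph{With gravity.}
Rasmussen~\cite[Section~5]{Ras} gives an online algorithm that obeys both constraints and packs rectangles of aspect ratio at most $\kappa$ and total area $A$ into height $O(\kappa)A+O(1)$. This is optimal even against an offline packing that is bound by the same order and rules. The reason is that under gravity a lid cannot be held above the packing, so shelf heights can no longer be rounded up.

\begin{proposition}\label{prop:gravity}
Suppose that both the online and the offline packing insert the input in order under the Tetris and gravity constraints. For every integer $m\ge2$, every deterministic online algorithm has asymptotic competitive ratio at least $m/12$ on rectangles of aspect ratio at most $8m$. Hence the optimal deterministic ratio for aspect ratio at most $\kappa$ is $\Theta(\kappa)$.
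\end{proposition}

\begin{proof}
Put $w=1/(4m)$ and choose $2w>u_1>\cdots>u_{m+1}>w$. For $1\le j\le m$, let $P_j$ have width $u_j$ and height $1+j/m$. For $0\le j\le m$, let $L_j$ be a lid of gap $u_{j+1}$ and height $1/m$. A \emph{brick} has width $2w$ and height $1/m$.

The input consists of phases, each ending with a lid of width $1$ and height $1/m$. Nothing passes such a lid, so within a phase we measure heights from the top of the previous one. A phase begins with $2m$ bricks. If they reach height $1$ in the online packing, the phase ends. The offline packing then puts them in one row and spends $2/m$ on the phase. Otherwise the phase continues with
\[
L_0,\;P_1,L_1,\;\ldots,\;P_m,L_m
\]
and then ends. All aspect ratios are at most $8m$.

In the second case, the offline packing stacks the bricks against the right wall, to height $2$, and stacks all lids on them against the same wall. Each $P_j$ descends along the left wall through the gaps $u_1,\ldots,u_j$ and slides right along the bottom. The bottom row has width at most $2w(m+1)\le1-2w$, so the passage stays free. The phase costs $2+(m+2)/m\le4$.

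In the online packing, $L_0$ lies above all bricks, and $L_j$ lies above $P_j$ and $L_{j-1}$. Each lid is thus above all earlier rectangles. Let $I_0=[0,\bt(L_0)]$ and $I_j=[\tp(L_{j-1}),\bt(L_j)]$. Under gravity, no rectangle has its bottom above the previous height of the packing. Hence $I_j$ has length at most $1+j/m$ for all $j\ge0$. So $P_j$ is too tall to lie within $I_i$ for $i<j$, and it lies below $I_i$ for $i>j$.

Two of the rectangles $P_j$ and a lid cannot cross a common height, because every gap is less than $2w$. A height in the interior of $I_i$ is therefore crossed by at most three of the $P_j$: one that lies within $I_i$, one that extends above it, and one that extends below it. A height crossed by a lid is crossed by at most one. Since the $P_j$ have total height at least $m$, the phase costs the online packing at least $m/3$.

In both cases the online cost of the phase is at least $m/12$ times the offline cost. Repeating the phases proves the lower bound. The matching upper bound is Rasmussen's.
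\end{proof}

\section{Rectangles of Unrestricted Width}\label{sec:n}

We return to the model without gravity. Stacking $n$ rectangles on top of one another gives height at most $n\OPT(\sigma)$. If the widths are unrestricted, no deterministic algorithm does much better. In the construction below, the offline packing keeps all thin rectangles in a few hanging rows, and all lids pass beside them to the bottom of the strip.

\begin{theorem}\label{thm:n}
Let $k\ge1$ be an integer and $n=2^{k+1}$. For every deterministic online algorithm $\mathcal A$, there is an input $\sigma$ of $n$ rectangles of height at most $1$ with
\[
\mathcal A(\sigma)\ge\frac{n}{4(k+1)}\qquad\text{and}\qquad\OPT(\sigma)\le k+2.
\]
Hence the competitive ratio on $n$ rectangles is $\Omega(n/\log^2n)$, even if an additive constant independent of $n$ is allowed.
\end{theorem}

\begin{proof}
Let $m=2^k$. The input is $P_1,L_1,\ldots,P_m,L_m$, where $P_i$ has height $1$ and width $u_i=2^{i-m-2}$. Thus $u_1+\cdots+u_{i-1}<u_i$, and the widths sum to less than $1/2$. After $P_i$ has been placed, the adversary assigns it to one of the \emph{rows} $0,\ldots,k-1$ or to a spare row, by a rule given below. The lid $L_i$ has height $1/m$. Its gap $g_i$ is the current total width of the row of $P_i$, so $u_i\le g_i<2u_i$.

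\emph{Offline height.} The $k+1$ rows occupy the heights from $1$ to $k+2$ and are filled from the left. Each $P_i$ descends along the right wall and slides into its row. This row is then the widest, so $L_i$ can descend along the right wall past all rows. The lids are stacked between heights $0$ and $1$.

\emph{The assignment rule.} Let $F_i$ be the integer part of the floor when $P_i$ arrives, and let $F_{m+1}$ be the integer part of the final floor. Let $c_i=\lfloor\bt(P_i)\rfloor$ in the online packing. For $i\ge2$ we have $g_{i-1}<u_i$, so $P_i$ lies above $L_{i-1}$. Hence $c_i\ge F_i$ for all $i$. The \emph{rank} of $P_i$ is $r=\lfloor\log(c_i-F_i+1)\rfloor$. Assign $P_i$ to row $r$ if $r<k$ and some earlier $P_j$ with $c_j=c_i$ arrived after all current members of row $r$. Otherwise assign it to the spare row.

\emph{Online height.} Let $H=\mathcal A(\sigma)$. We may assume $H<m$. Every rank $r$ that occurs satisfies $2^r\le H$, and hence $r<k$.

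Suppose that $P_i$ is assigned to row $r$ because of $P_j$. The previous members of the row have total width less than $u_j$, so $g_i<u_i+u_j$. Both $P_i$ and $P_j$ cross all heights slightly below $c_i+1$. Lemma~\ref{lem:block} gives $F_{i+1}\ge c_i+1\ge F_i+2^r$. If row $r$ ends with $n_r$ members, it follows that
\[
\sum_r n_r2^r\le H .
\]

The members of row $r$ divide the other $P_i$ into $n_r+1$ periods. By the assignment rule, the rectangles of rank $r$ within a period have distinct values $c_i$. If $F$ and $F'$ are the least and greatest values of $F_i$ in the period, these integers lie in $[F+2^r-1,\,F'+2^{r+1}-2]$. So there are at most $2^r+F'-F$ of them. The differences $F'-F$ sum to at most $H$ over all periods. A rank $r$ that occurs therefore occurs at most
\[
n_r+(n_r+1)2^r+H\le2n_r2^r+2H
\]
times. Summing over $r$ gives $m\le2H+2kH$, as required.
\end{proof}

The exact dependence on $n$ remains open, between $n/\log^2n$ and $n$. It also remains open whether the $\Omega(\log\kappa)$ bound of Theorem~\ref{thm:aspect} holds for randomized algorithms.

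\section*{Use of generative AI.}
The proofs and the text of this paper were produced by an AI model. They have not been formally verified.

\end{document}
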